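\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Predicting quantum dynamical cost landscapes at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical models of a quantum control landscape can stand in for costly experiments. Deep neural networks have been observed to learn such landscapes from $M$ evaluations with a mean error proportional to $M^{-3/4}$. We determine the best possible rate for a black-box system whose spectral width times control duration is at most $\Lambda$. An explicit formula predicts the cost of every pulse from the $M=2^n$ bang-bang pulses with $n$ steps, with error at most $(4\Lambda/n)^n$. This decays faster than any power of $M$ and depends on neither the Hilbert space dimension nor the time resolution of the predicted pulse. No learner can improve on it beyond the constant $4$. We also obtain matching bounds with shot noise, show that a Gaussian process attains the optimal mean error $1/M$ when the training pulses cannot be chosen, and remove all dependence on length for local observables of spin chains.
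\end{abstract}
\maketitle

\section{Introduction}

Variational algorithms and optimal control both treat a quantum device as a black box that returns a cost for each setting of its controls. Since evaluations are expensive, it is attractive to learn a classical metamodel of the whole cost landscape, for instance by Gaussian process regression \cite{bayes}. Dalgaard, Motzoi, and Sherson \cite{dms} found that a deep neural network does this an order of magnitude more accurately for a driven Ising chain. Their mean prediction error fell as $M^{-3/4}$ with the training size $M$, and it did not deteriorate much with more time steps or spins. These findings are numerical. They leave open what can be guaranteed, and whether the exponent belongs to the problem or to the network.

Rigorous surrogates have since been developed for parametrized circuits \cite{circuits}. For pulses with $N$ time steps, Calzavara, Calarco, and Motzoi \cite{ccm} derived Fourier, sinc-kernel, and Taylor representations, the last with a number of features polynomial in $N$ at bounded pulse area and fixed accuracy. Lu \emph{et al.} \cite{lu} obtained nearly matching sample bounds for the mean squared error of landscapes with a fixed number of static parameters, and these grow exponentially with that number. Both works allow an arbitrary drift Hamiltonian, but both pay for each added control parameter.

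A separate line of research expands driven systems in iterated integrals of the input, known as its signature \cite{chen}. Regression on truncated signatures is used in data-driven control \cite{sz}. The associated kernel \cite{kernel} is known to represent such responses \cite{fermanian}, and statistical rates for signature regression have recently appeared \cite{stat}. We use this expansion too. To our knowledge, that literature provides neither an explicit minimal set of inputs with stable reconstruction nor matching bounds on the number of queries.

In this work we supply both for systems of bounded spectral width. The optimal error, uniformly over all pulses, is
\begin{equation}
\epsilon^*(M)=M^{-(1+o(1))\log_2\log_2M},
\label{eq:rate}
\end{equation}
and it is attained by an interpolation formula that needs no training. We also find the joint dependence of the sample complexity on duration and precision. All results are analytical.

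Section~\ref{sec:learn} presents the formula. Section~\ref{sec:scale} proves its optimality and treats shot noise, prescribed training data, long chains, and the benchmark of Ref.~\cite{dms}. Section~\ref{sec:structure} draws consequences for the landscape structure, and Section~\ref{sec:conclusion} concludes. Technical proofs are collected in the appendices.

\section{Learning driven dynamics}\label{sec:learn}

We consider a finite-dimensional system with $H(t)=H_0+u(t)H_1$, where the pulse is any measurable function on $[0,T]$ with $|u|\le u_{\max}$. With $U(u)$ the propagator, the landscape is
\begin{equation}
\cC(u)=\Tr[\rho\,U(u)^\dagger O\,U(u)],\qquad 0\le O\le1 .
\end{equation}
The example of Ref.~\cite{dms} is the infidelity of the transfer $\ket{0\cdots0}\to\ket{1\cdots1}$ under
\begin{equation}
H(t)=-J\sum_j\sigma^z_j\sigma^z_{j+1}-g\sum_j\sigma^z_j\sigma^z_{j+2}+u(t)\sum_j\sigma^x_j .
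\label{eq:ising}
\end{equation}

It is convenient to write $H(t)=p_+(t)H_++p_-(t)H_-$, with $H_\pm=H_0\pm u_{\max}H_1$ and $p_\pm=(1\pm u/u_{\max})/2$. The width of a Hamiltonian is the difference between its extreme eigenvalues. Let $\cF(\Lambda)$ be the set of landscapes, in any dimension, for which $H_+$ and $H_-$ have width at most $\Lambda/T$. The learner knows only $T$, $u_{\max}$, and $\Lambda$.

For a word $w=w_1\cdots w_k$ in the letters $\pm$, of length $|w|=k$, the signature coefficient of the pulse is
\begin{equation}
S_w(u)=\int_{0<s_1<\dots<s_k<1}\prod_{j=1}^kp_{w_j}(Ts_j)\,ds_j .
\end{equation}
These coefficients are nonnegative and obey $\sum_{|w|=k}S_w=1/k!$. For noncommuting variables $x_\pm$, put $x_w=x_{w_1}\cdots x_{w_k}$ and $S(u;x_+,x_-)=\sum_wS_w(u)x_w$. The Dyson series of the Heisenberg evolution $\cU(u)X=U^\dagger XU$ then reads
\begin{equation}
\cU(u)=S(u;T\cL_+,T\cL_-),\qquad \cL_\pm=i[H_\pm,\cdot\,].
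\label{eq:dyson}
\end{equation}
We use the operator norm and the norm it induces on superoperators, so that $\|T\cL_\pm\|\le\Lambda$.

The coefficients of Eq.~(\ref{eq:dyson}) are not directly measurable. We therefore expand in finite time steps instead of generators. Fix $n\ge1$ and define weights $\ell_w(u)$ through the formal series
\begin{equation}
G(u;z_+,z_-)=S\big(u;\,n\log(1+z_+),\,n\log(1+z_-)\big)=\sum_w\ell_w(u)\,z_w .
\label{eq:G}
\end{equation}
For $|w|=n$, let $u_w$ be the bang-bang pulse equal to $w_ju_{\max}$ on the $j$th of $n$ equal intervals. We assume that the device can play these pulses. Our metamodel is
\begin{equation}
\widehat\cC_n(u)=\sum_{|w|=n}\ell_w(u)\,\cC(u_w).
\label{eq:model}
\end{equation}
For example, $n=2$ gives $\ell_{\pm\pm}=S_\pm(2S_\pm-1)$ and $\ell_{\pm\mp}=4S_{\pm\mp}$. Since $G(u_v)=\prod_j(1+z_{v_j})$, we have $\ell_w(u_v)=\delta_{wv}$ for $|w|=n$, so the model interpolates the data. That it also predicts all other pulses rests on the following lemma, proved in Appendix~\ref{app:interp}.

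\begin{lemma}\label{lem}
Let $G_k$ be the part of $G$ of degree $k$. For every pulse,
\begin{align}
\sum_{|w|=k}|\ell_w|&\le\binom{n+k-1}{k},\label{eq:major}\\
\sum_{k=0}^nG_k(z_+,z_-)&=G_n(1+z_+,1+z_-).\label{eq:homog}
\end{align}
\end{lemma}

Setting $z_\pm=0$ in Eq.~(\ref{eq:homog}) shows that the weights in Eq.~(\ref{eq:model}) sum to one.

\begin{theorem}\label{thm:upper}
For $n\ge4\Lambda$, every $\cC\in\cF(\Lambda)$, and every pulse $u$,
\begin{equation}
|\cC(u)-\widehat\cC_n(u)|\le\frac18\Big(\frac{4\Lambda}{n}\Big)^{n+1}.
\end{equation}
Errors of size at most $\eta$ in the data add at most $4^n\eta/2$.
\end{theorem}

\begin{proof}
Put $\theta=\Lambda/n\le1/4$ and $Z_\pm=e^{T\cL_\pm/n}-1$. As $e^{t\cL_\pm}$ is an isometry, $\|Z_\pm\|\le\theta$. The operator $T\cL_\pm/n$ is diagonalizable with eigenvalues in $i[-\theta,\theta]$, so $n\log(1+Z_\pm)=T\cL_\pm$. Hence $\cU(u)=G(u;Z_+,Z_-)$, where the rearranged series is absolutely dominated by $(1-\theta)^{-n}$. On the other hand, $G_n(1+Z_+,1+Z_-)=\sum_{|w|=n}\ell_w\,\cU(u_w)$. Lemma~\ref{lem} gives
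\begin{equation}
\Big\|\cU(u)-\sum_{|w|=n}\ell_w\,\cU(u_w)\Big\|\le\sum_{k>n}\binom{n+k-1}{k}\theta^k\le4^n\theta^{n+1},
\label{eq:tail}
\end{equation}
because the first binomial is at most $4^n/2$ and successive terms have ratio at most $2\theta\le1/2$. The difference on the left annihilates the identity, so we may apply it to $O-\frac12$, whose norm is at most $\frac12$. The last claim follows from $\binom{2n-1}{n}\le4^n/2$.
\end{proof}

For a pulse with $N$ steps, $G$ is a product of $N$ exponentials. Multiplying them out to degree $n$ takes $O(Nn^22^n)$ operations, so a prediction costs $O(NM\log^2M)$ with $M=2^n$, whatever the Hilbert space dimension. The proof also applies unchanged to convex combinations of $q$ Hamiltonians, using $q^n$ pulses.

Equation~(\ref{eq:model}) is a noncommutative analog of Lagrange interpolation on a simplex, for which Bos found the same constant $\binom{2n-1}{n}$ \cite{bos}. The substitution $x\mapsto\log(1+z)$ is familiar from the relation between iterated integrals and iterated sums \cite{diehl}. Chang \emph{et al.} \cite{chang} weight lattice paths by $n!S_w$ to recover a monotone path approximately. Our weights are instead signed, and they reproduce the dynamics exactly through order $n$.

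\section{Scaling and optimality}\label{sec:scale}

We now ask whether any learner can do better, and what remains when the data are noisy, the pulses are prescribed, or the system is large.

\subsection{Number of evaluations}

A learner may choose arbitrary pulses, each depending on the earlier answers. An answer is either the exact value $\cC(u)$ or a single shot, meaning a bit with mean $\cC(u)$. The uniform error of its prediction is $\sup_u|\cC(u)-\widehat\cC(u)|$.

\begin{theorem}\label{thm:lower}
Let $n\ge1$. Put $\gamma=\frac12(\Lambda/15n)^n$ if $n\ge\Lambda$, and $\gamma=\frac12$ if $n\le\Lambda/2\pi$. In either case the following hold on $\cF(\Lambda)$.

(a) A deterministic learner with fewer than $2^n$ exact values has uniform error at least $\gamma$ on some landscape.

(b) A randomized learner with at most $2^{n-1}$ exact values has, on some landscape, uniform error above $\gamma/20$ with probability above $1/2$.

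(c) For $\epsilon\le\gamma/20$, reaching uniform error $\epsilon$ with probability $2/3$ on every landscape takes at least $2^n/(648\epsilon^2)$ shots.
\end{theorem}

The proof, in Appendix~\ref{app:lower}, constructs a quantum walk on a binary tree in which each bang-bang pulse reaches its own leaf. For $n\ge\Lambda$, part (a) holds with $\gamma/2$ even if the cost is required to be a pure-state fidelity.

Let $\epsilon^*(M)$ be the smallest worst-case uniform error of a deterministic learner with $M$ exact values. For $2^n\le M<2^{n+1}$ and $n\ge4\Lambda$, the two theorems give
\begin{equation}
\frac12\Big(\frac{\Lambda}{15(n+1)}\Big)^{n+1}\le\epsilon^*(M)\le\frac18\Big(\frac{4\Lambda}{n}\Big)^{n+1}.
\end{equation}
This proves Eq.~(\ref{eq:rate}) for fixed $\Lambda$. By part (b), randomization does not change that rate. We can also let $\Lambda$ and the precision vary together.

\begin{corollary}\label{cor}
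Let $M^*$ and $M^*_{\rm shot}$ be the least numbers of exact values and of shots that give uniform error $\epsilon$ on $\cF(\Lambda)$ with probability $2/3$. There are absolute constants $c_1,c_2>0$ such that, for $\Lambda\ge2\pi$ and $\epsilon\le1/40$, both $M^*$ and $\epsilon^2M^*_{\rm shot}$ lie between $c_12^{c_1r}$ and $2^{c_2r}$, where
\begin{equation}
r=\Lambda+\frac{\ln(1/\epsilon)}{\ln\big(e+\ln(1/\epsilon)/\Lambda\big)} .
\end{equation}
\end{corollary}

The same function $r$ governs the query complexity of Hamiltonian simulation \cite{gilyen}, and here it appears in the exponent. At fixed $\Lambda$, the entire landscape costs $\epsilon^{-2-o(1)}$ shots, which is the same power of $\epsilon$ as for a single point. In contrast, the exponential growth with duration cannot be avoided by any black-box method, including deep networks.

\subsection{Prescribed training data}

The networks of Ref.~\cite{dms} were trained on pulses visited by an optimizer and scored by their mean absolute error on held-out pulses. For this protocol we use a noiseless Gaussian process with prior mean $\frac12$ and the signature kernel \cite{kernel}
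\begin{equation}
\kappa(u,v)=\sum_w(2\Lambda)^{2|w|}S_w(u)S_w(v).
\end{equation}

\begin{theorem}\label{thm:gp}
Let $\cC\in\cF(\Lambda)$. Draw $M$ training pulses and a test pulse $u$, either independently from any distribution or uniformly without replacement from any pool. The pool may depend on $\cC$. The posterior mean $\widehat\cC$ obeys
\begin{equation}
\mathbb E\,|\cC(u)-\widehat\cC(u)|\le\frac{6e^{4\Lambda}}{M+1},\qquad
\Pr\Big[|\cC(u)-\widehat\cC(u)|>\sqrt2\,\tau_n\Big]\le\frac{2^{n+1}}{M+1}
\end{equation}
for every $n\ge0$, where $\tau_n=\sum_{k\ge n}(2\Lambda)^k/k!$. Conversely, let $\Lambda\ge2\pi$ and $M\ge D=2^{\lfloor\Lambda/2\pi\rfloor}$. Then every learner has mean error at least $(D-1)/(8M)$ for some distribution and landscape.
\end{theorem}

The proof is in Appendix~\ref{app:gp}. Under this protocol the optimal exponent is therefore $1$ rather than $3/4$, and the median error again falls faster than any power. The advantage of deep networks over Gaussian processes seen in Ref.~\cite{dms} was measured with a radial kernel on 1000 points. With the kernel $\kappa$, no method has a better worst-case exponent.

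\subsection{Number of spins}

For a chain of $L$ spins, $\Lambda$ grows linearly with $L$. For local observables the same model (\ref{eq:model}) is nevertheless insensitive to $L$.

\begin{theorem}\label{thm:chain}
On an open or periodic chain, let $H_\pm=\sum_jh_j^\pm$, where $h_j^\pm$ acts on sites $j,\dots,j+R$ and has norm at most $h$, with $R\ge1$. Let $O$ act on $m$ consecutive sites. If $\ln n\ge8hRT$, then for every $L$, $\rho$, and $u$,
\begin{equation}
|\cC(u)-\widehat\cC_n(u)|\le n^m\Big(\frac{50\,hRT}{\ln n}\Big)^n .
\end{equation}
\end{theorem}

At any fixed duration, $\epsilon^{-o(1)}$ evaluations thus suffice independently of $L$ and $N$. The theorem covers Eq.~(\ref{eq:ising}) with $R=2$ and $h=|J|+|g|+u_{\max}$. Its proof in Appendix~\ref{app:chain} uses the slow growth of nested commutators in one dimension \cite{araki}. We return to global costs in Section~\ref{sec:structure}.

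\subsection{The five-spin benchmark}

The bounds above assume nothing about the dimension, and their constants are large. The benchmark of Ref.~\cite{dms} has $L=5$, $N=20$, $u_{\max}=J$, and $TJ=3.33$. There $\Lambda>33$, and these bounds give no useful guarantee at $M\approx10^6$. In this case one can instead exploit the small dimension through the known tensor-train cross formula \cite{cross}.

\begin{proposition}\label{prop}
Suppose $\rho$ is supported on a subspace of dimension $d$ that is invariant under $H_0$ and $H_1$. Let $\omega$ be $u_{\max}T/N$ times the width of $H_1$. For $K\ge1$ and $N\ge2$, with probability one,
\begin{equation}
[(N-2)K+N-1]\,d^4+2Kd^2
\end{equation}
exact values predict all $N$-step pulses to within $\frac12[(1+\eta)^N-1]$, where $\eta=2(\omega/2)^K/K!$.
\end{proposition}

The translation-invariant subspace of the five-spin ring has $d=8$, and $\omega=1.665$. With $K=9$, a total of $742\,528$ values gives a uniform error below $1.1\times10^{-5}$. For comparison, Ref.~\cite{dms} trains on about $8\times10^5$ values and quotes mean errors at the $10^{-3}$ level. Proposition~\ref{prop}, proved in Appendix~\ref{app:bench}, assumes exact arithmetic, and we make no claim about its stability under noise.

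\section{The landscape structure}\label{sec:structure}

\subsection{Bang-bang and continuous control}

Control phases have been studied both for binary pulses \cite{bukov} and for continuous ones \cite{dms}. The two settings are usually related by averaging a rapidly switching pulse \cite{average}, which gives an error of first order in the step length. Theorem~\ref{thm:upper} provides a much tighter relation: the binary landscape on $n$ steps determines the continuous one, and hence its best fidelity, to within $(4\Lambda/n)^n$.

The same holds for derivatives, which enter the ruggedness measure of Ref.~\cite{dms}. Let $|v(t)|\le u_{\max}$ and consider $u+\zeta v$ with complex $|\zeta|\le1$. Then $p_++p_-=1$ still holds, and so does Eq.~(\ref{eq:homog}). Since now $|p_+|+|p_-|\le2$, the binomial in Eq.~(\ref{eq:tail}) becomes $\binom{2n+k-1}{k}$. The first term of the sum is at most $8^n\theta^{n+1}$, and the ratio of successive terms is at most $3/4$. Cauchy's estimate then gives, for $n\ge4\Lambda$,
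\begin{equation}
\Big|\partial_\zeta^j(\cC-\widehat\cC_n)(u+\zeta v)\big|_{\zeta=0}\Big|\le\frac{j!}{2}\Big(\frac{8\Lambda}{n}\Big)^n .
\end{equation}

\subsection{Effective dimension of many-body landscapes}

The weights $\ell(u)=(\ell_w(u))_{|w|=n}$ also serve as coordinates for global costs such as the fidelity.

\begin{corollary}\label{cor:global}
For a chain of $L$ qubits as in Theorem~\ref{thm:chain}, with $\ln n\ge8hRT$ and any $0\le O\le1$,
\begin{equation}
|\cC(u)-\cC(v)|\le L\big(\|\ell(u)-\ell(v)\|_1+2\delta_n\big),\qquad\delta_n=n\Big(\frac{50hRT}{\ln n}\Big)^n .
\end{equation}
At fixed $hRT$, the landscape is therefore determined to accuracy $\epsilon$ by $(L/\epsilon)^{o(1)}$ known features of the pulse, and it can be learned uniformly from $\exp[(L/\epsilon)^{o(1)}]$ evaluations.
\end{corollary}

At fixed accuracy this number is smaller than any positive power of the Hilbert space dimension for large $L$, and it is independent of $N$. We do not know whether it is optimal.

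\section{Conclusion}\label{sec:conclusion}

We have determined how fast a black-box quantum control landscape of bounded spectral width can be learned. The empirical law $M^{-3/4}$ can be replaced by a guaranteed $1/M$ for prescribed pulses, and by the uniform rate (\ref{eq:rate}) for chosen ones. Both rates are optimal, and neither depends on the number of time steps or the Hilbert space dimension.

Precision is therefore cheap, while duration is exponentially expensive in the worst case. Our hard instances are not local spin chains, so prior knowledge of the model can evade the lower bounds. Finding the optimal dependence on duration for local chains, with a noise-tolerant learner, remains open.

\appendix

\section{Proof of Lemma~\ref{lem}}\label{app:interp}

Replacing $\log(1+z)$ by $-\log(1-z)$ in Eq.~(\ref{eq:G}) bounds every coefficient in absolute value. Now set $z_+=z_-=z$ and use $\sum_{|w|=j}S_w=1/j!$. The result is $\exp[-n\log(1-z)]=(1-z)^{-n}$, whose coefficients give Eq.~(\ref{eq:major}).

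For Eq.~(\ref{eq:homog}), note that $G$ is the value at $s=1$ of the solution of
\begin{equation}
G'(s)=G(s)Y(s),\qquad G(0)=1,\qquad Y(s)=n\sum_{a=\pm}p_a(Ts)\log(1+z_a).
\end{equation}
Let $\partial$ be the derivation with $\partial z_\pm=1$, and let $E$ multiply each monomial by its degree. The derivation $\delta=E+\partial$ obeys $\delta z_a=1+z_a$, so $\delta\log(1+z_a)=1$. Because $p_++p_-=1$, we get $\delta Y=n$. Thus $X=\delta G$ solves $X'=XY+nG$ with $X(0)=0$.

The series $nsG(s)$ solves the same equation. The solution is unique degree by degree, since $Y$ has no constant term. Hence $\delta G=nG$ at $s=1$, which in degree $k$ reads
\begin{equation}
\partial G_{k+1}=(n-k)G_k .
\end{equation}
It follows that $\partial^jG_n=j!\,G_{n-j}$ for $0\le j\le n$. Taylor's formula gives $G_n(1+z_+,1+z_-)=\sum_j\partial^jG_n/j!=\sum_{j=0}^nG_{n-j}$. \qed

\section{Lower bounds}\label{app:lower}

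\subsection{The hard landscapes}

Put $D=2^n$. We construct bounded real functions $f_w$, indexed by the words of length $n$, such that
\begin{equation}
f_w(u_v)=\delta_{wv},\qquad \cC_x=\tfrac12+\sum_wx_wf_w\in\cF(\Lambda)\quad\text{for all }x\in[-\gamma,\gamma]^D.
\label{eq:family}
\end{equation}
Take orthonormal states $\ket w$ for $|w|\le n$, including the empty word $\ket\emptyset$, and two uncoupled states $\ket{\rm ref}$ and $\ket{\rm aux}$. For each letter $a$, the edges $w\to wa$ form disjoint paths in the binary tree.

Label one such path $0,\dots,k$ by increasing depth, and fix $0<s\le1$. Let $R_j$ be the plane rotation with
\begin{equation}
R_j\ket{j-1}=\sqrt{1-s^2}\ket{j-1}+s\ket j,\qquad R_j\ket j=\sqrt{1-s^2}\ket j-s\ket{j-1}.
\end{equation}
Let $V_a$ act as $R_1R_2\cdots R_k$ on each $a$-path and as the identity elsewhere. Applying the rotations in turn shows that $\bra{j+1}V_a\ket j=s$ and that $\bra{j'}V_a\ket j=0$ for $j'>j+1$. It also shows that $|\bra jV_a\ket j-1|\le s^2$ and $|\bra{j-i}V_a\ket j|\le s^i$. Summing over diagonals, for $s\le1/10$,
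\begin{equation}
\|V_a-1\|\le s+s^2+\frac{s}{1-s}\le3s .
\end{equation}
Since $V_a$ is a rotation, $V_a=e^{\Omega_a}$ with $\Omega_a$ real antisymmetric and $\|\Omega_a\|\le\frac\pi2\|V_a-1\|\le\pi$.

Set $H_a=in\Omega_a/T$, which has width $2n\|\Omega_a\|/T$. Every propagator is then real, and $U(u_v)=V_{v_n}\cdots V_{v_1}$. To reach depth $n$ in $n$ steps the walker must descend at every step, and $V_a$ descends only along $a$-edges. Therefore
\begin{equation}
\bra wU(u_v)\ket\emptyset=s^n\delta_{wv},\qquad|w|=|v|=n .
\end{equation}

If $n\le\Lambda/2\pi$, take $s=1$, the initial state $\ket\emptyset$, and $O=\frac12+\sum_wx_w\ket w\!\bra w$. The width is at most $2\pi n/T\le\Lambda/T$, and Eq.~(\ref{eq:family}) holds with $f_w=|\bra wU\ket\emptyset|^2$ and $\gamma=\frac12$.

If $n\ge\Lambda$, take $s=\Lambda/10n$. Then $\|\Omega_a\|\le5s$, so the width is at most $\Lambda/T$. Put $\ket\chi=s^{-n}\sum_wx_w\ket w$, whose norm is at most $\gamma2^{n/2}s^{-n}\le\frac12$. Use the initial state $(\ket{\rm ref}+\ket\emptyset)/\sqrt2$ and $O=\frac12+\ket\chi\!\bra{\rm ref}+\ket{\rm ref}\!\bra\chi$. Then Eq.~(\ref{eq:family}) holds with $f_w=s^{-n}\bra wU\ket\emptyset$.

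In the second case, the fidelity with the target $(\ket{\rm ref}+\ket\chi+\sqrt{1-\|\chi\|^2}\ket{\rm aux})/\sqrt2$ is $F_x=\frac14(1+\sum_wx_wf_w)^2$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Given Eq.~(\ref{eq:family}), we adapt standard arguments from information-based complexity \cite{heinrich} and experimental design \cite{kw}.

(a) Run the learner on $\cC_0=\frac12$. Its queries impose fewer than $D$ linear conditions on $x$, so there is an $x$ with $\|x\|_\infty=\gamma$ for which $\sum_wx_wf_w$ vanishes on all of them. The learner cannot distinguish $\cC_x$ from $\cC_{-x}$, which differ by $2\gamma$ at some $u_w$. Likewise it cannot distinguish $F_x$ from $F_{-x}$, which differ by $\gamma$ there.

(b) Rescale so that $\gamma=1$, and fix the learner's random seed. Adding queries if necessary, we may assume that it reads exactly $k=D/2$ independent linear functionals of $x$. Extend it arbitrarily to all $x\in\mathbb R^D$. Success implies $\|x-\hat x\|_2\le\sqrt D/20$, where $\hat x_w=\widehat\cC(u_w)-\frac12$.

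First let $x$ be a standard Gaussian vector. Given the answers, $x$ is a standard Gaussian on an affine subspace of dimension $k$, with density at most $(2\pi)^{-k/2}$. A $k$-dimensional ball of radius $b$ has volume at most $(2\pi eb^2/k)^{k/2}$. The success probability is thus at most $(e/200)^{D/4}$.

On $[-1,1]^D$, the uniform density is at most $(\pi e/2)^{D/2}$ times the Gaussian density. For uniform $x$ the success probability is therefore at most $(\pi^2e^3/800)^{D/4}<1/2$. Averaging over the seed proves the claim.

(c) Suppose the learner uses at most $B$ shots. Let $\nu$ be the expected counting measure of its queries under $\cC_0$, plus a mass $B/D$ at each $u_w$. The total mass is at most $2B$, and the $f_w$ are linearly independent in $L^2(\nu)$.

Take an orthonormal basis $e_j$ of their span and put $\Gamma(u,v)=\sum_je_j(u)e_j(v)$. Since $\int\Gamma(u,u)\,d\nu=D$, there is a pulse $u_*$ with
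\begin{equation}
\Gamma(u_*,u_*)\ge\tfrac12\sup_u\Gamma(u,u)\ge\frac{D}{4B}.
\end{equation}
The function $f=\Gamma(u_*,\cdot)/\Gamma(u_*,u_*)$ satisfies $f(u_*)=1$, $|f|\le\sqrt2$, and $\int f^2d\nu\le4B/D$. The coefficients of $3\epsilon f$ are $3\epsilon f(u_w)\in[-\gamma,\gamma]$, so $\frac12+3\epsilon f\in\cF(\Lambda)$.

The relative entropy between bits of means $\frac12$ and $\frac12+y$ is $-\frac12\ln(1-4y^2)\le4y^2$ for $|y|\le\frac14$. By the chain rule, the relative entropy between the transcripts under $\frac12$ and $\frac12+3\epsilon f$ is at most $144\epsilon^2B/D$. The prediction at $u_*$ separates these two landscapes with probability $2/3$. Pinsker's inequality then requires $144\epsilon^2B/D\ge2/9$. \qed

\subsection{Proof of Corollary~\ref{cor}}

Write $\lambda=\ln(1/\epsilon)$, $y=\lambda/\Lambda$, and $r_1=r-\Lambda=\lambda/\ln(e+y)$.

For the upper bounds, take $n=\lceil4er\rceil$. Then $n/4\Lambda\ge er/\Lambda\ge(e+y)/\ln(e+y)\ge\sqrt{e+y}$, so $n\ln(n/4\Lambda)\ge\lambda$. Theorem~\ref{thm:upper} gives error at most $\epsilon/8$ from $2^n$ exact values. By Hoeffding's inequality, $\lceil16^n\ln(6\cdot2^n)/(2\epsilon^2)\rceil$ shots per pulse estimate all these values to within $4^{-n}\epsilon$ with probability $2/3$. This adds at most $\epsilon/2$ to the error.

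For the lower bounds, we need $n\ge cr$, with an absolute constant $c>0$, such that $\epsilon\le\gamma/20$. If $r_1\le16\Lambda$, take $n=\lfloor\Lambda/2\pi\rfloor\ge r/68\pi$. Otherwise take $n=\lfloor r_1/8\rfloor\ge r_1/16\ge\max(\Lambda,r/17)$. In that case $15n/\Lambda\le2y\le(e+y)^2$, so $n\ln(15n/\Lambda)\le\lambda/4$. Also $\lambda\ge r_1>100$, so $\ln40\le3\lambda/4$. Together these give $\epsilon\le\gamma/20$, and Theorem~\ref{thm:lower}(b,c) applies. \qed

\section{Proof of Theorem~\ref{thm:gp}}\label{app:gp}

Let $\Phi_w(u)=(2\Lambda)^{|w|}S_w(u)$, so that $\kappa(u,v)=\langle\Phi(u),\Phi(v)\rangle$. By Eq.~(\ref{eq:dyson}), $\cC-\frac12=\langle\beta,\Phi\rangle$ with $|\beta_w|\le2^{-|w|-1}$, and hence $\|\beta\|^2\le\frac12$. The posterior mean is $\frac12+\langle\beta,P\Phi(u)\rangle$, where $P$ projects onto the span of the training features. Its error is at most $1/\sqrt2$ times the distance from $\Phi(u)$ to that span.

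Fix any $M+1$ pulses, with feature vectors $\Phi^{(i)}$. Let $d_i$ be the distance from $\Phi^{(i)}$ to the span of the others, ordered so that $d_1\ge d_2\ge\cdots$. The part of any feature vector on words of length at least $n$ has norm at most $\tau_n$. We claim that
\begin{equation}
d_j\le2\tau_n\qquad\text{for }j\ge2^{n+1}.
\label{eq:loo}
\end{equation}

It suffices to treat $j=2^{n+1}\le M+1$ with $d_j>0$. For $i\le j$ there are dual vectors $\Psi^{(i)}$ with $\langle\Psi^{(i)},\Phi^{(k)}\rangle=\delta_{ik}$ and $\|\Psi^{(i)}\|=1/d_i\le1/d_j$. Collect the first $j$ vectors of each kind as the columns of $\Psi$ and $\Phi$, so that $\Psi^T\Phi=1$.

Let $Q$ be the orthogonal projector onto those $b\in\mathbb R^j$ for which $\Phi b$ vanishes on all words shorter than $n$. There are fewer than $2^n$ such words, so $\Tr Q\ge j/2$. Writing $\Phi_{\ge n}$ for the remaining rows and using Frobenius norms,
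\begin{equation}
\frac j2\le\Tr(\Psi^T\Phi Q)=\Tr(\Psi^T\Phi_{\ge n}Q)\le\|\Psi\|_F\|\Phi_{\ge n}\|_F\le\frac{j\,\tau_n}{d_j}.
\end{equation}
This proves Eq.~(\ref{eq:loo}). Summing over dyadic blocks of indices gives
\begin{equation}
\sum_jd_j\le\tau_0+\sum_{n\ge0}2^{n+2}\tau_n=8e^{4\Lambda}-3e^{2\Lambda}.
\end{equation}
Under either sampling scheme the test pulse is a uniformly random member of the $M+1$ pulses. Both upper bounds follow.

For the converse, use Eq.~(\ref{eq:family}) with $\gamma=\frac12$ and independent random signs $x_w=\pm\frac12$. Give probability $1/M$ to each of $D-1$ pulses $u_w$ and the remainder to the last one. The test pulse is absent from the training set with probability at least $(D-1)M^{-1}(1-1/M)^M\ge(D-1)/4M$. Its cost is then $0$ or $1$ with equal probability, independently of the data, and the expected error is at least $\frac12$. \qed

\section{Spin chains}\label{app:chain}

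\subsection{Proof of Theorem~\ref{thm:chain}}

Substitute $z_a=e^{x_a/n}-1$ in Eq.~(\ref{eq:homog}) and compare terms of degree at most $n$. This gives
\begin{equation}
S_w(u)=\sum_{|v|=n}\ell_v(u)S_w(u_v)\qquad\text{for }|w|\le n .
\label{eq:exact}
\end{equation}

Let $X$ act on an interval of $m$ sites. At most $m$ terms of $H_a$ lie inside the interval, and at most $2R$ cross its boundary. So $\cL_aX=X'+X''$, where $X'$ acts on the same interval with $\|X'\|\le2hm\|X\|$, and $X''$ acts on at most $m+2R$ consecutive sites with $\|X''\|\le4hR\|X\|$. Iterating, and counting the number $j$ of extensions, we find $\|\cL_wX\|\le b_k\|X\|$ for $|w|=k$, where
\begin{equation}
b_k=\sum_{j=0}^k\binom kj(4hR)^j\,[2h(m+2Rj)]^{k-j},\qquad
\sum_kb_k\frac{t^k}{k!}=\exp\big(2hmt+4hRt\,e^{4hRt}\big).
\end{equation}
Choose $t=\ln n/(8hR)\ge T$. The right side is then $n^{m/4R}e^{\sqrt n\ln\sqrt n}\le n^me^{n/e}$.

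By Eq.~(\ref{eq:exact}), all orders up to $n$ cancel in the interpolation error. The weights have absolute sum at most $4^n/2$, so
\begin{equation}
\Big\|\cU(u)X-\sum_v\ell_v\,\cU(u_v)X\Big\|\le4^n\|X\|\sum_{k>n}b_k\frac{T^k}{k!}\le n^m\Big(\frac{4e^{1/e}T}{t}\Big)^n\|X\|.
\label{eq:local}
\end{equation}
Since $32e^{1/e}<50$, the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:global}}

Put $W=U(u)U(v)^\dagger$ and $\Delta=\|\ell(u)-\ell(v)\|_1+2\delta_n$. For every $X$ we have $\|[W,X]\|=\|\cU(u)X-\cU(v)X\|$. By Eq.~(\ref{eq:local}), this is at most $\Delta$ for a single-site Pauli operator, and hence at most $L\Delta$ for a Pauli string $P$.

The average of $PWP$ over all strings is a multiple $\alpha$ of the identity, so $\|W-\alpha\|\le L\Delta$. Consequently $|\cC(u)-\cC(v)|\le\|[W-\alpha,O-\frac12]\|\le L\Delta$.

Now take the least admissible $n$ with $L\delta_n\le\epsilon/4$. Then $n=o(\ln(L/\epsilon))$, so $2^n=(L/\epsilon)^{o(1)}$. Query a maximal set of pulses whose weight vectors are $\epsilon/2L$-separated in the $1$-norm, and predict by the nearest neighbor. The error is at most $\epsilon$. The weight vectors lie in a ball of radius $4^n/2$ in dimension $2^n$, so comparing volumes bounds the number of queries by $(1+2\cdot4^nL/\epsilon)^{2^n}$. \qed

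\section{Proof of Proposition~\ref{prop}}\label{app:bench}

Cut a pulse after step $k$ into a prefix $p$ and a suffix $q$. Hermitian operators on the invariant subspace form a real space of dimension $d^2$. Hence $\cC(p,q)=\sum_{i=1}^{r_k}a_i(p)b_i(q)$ with $r_k\le d^2$, where the $a_i$ and the $b_i$ are each linearly independent real analytic functions.

Draw sets $P_k$ and $Q_k$ of $d^2$ uniformly random prefixes and suffixes. A nonzero analytic function vanishes only on a null set, so the sampled vectors $a(p)$ and $b(q)$ almost surely each span $\mathbb R^{r_k}$. With $A_k$ the pseudoinverse of the matrix $\cC(P_k,Q_k)$, it follows that $\cC(p,q)=\cC(p,Q_k)A_k\,\cC(P_k,q)$ for all $p$ and $q$. Applying this at successive cuts gives the cross formula
\begin{equation}
\cC(u_1,\dots,u_N)=\cC(u_1,Q_1)\,A_1\,\cC(P_1,u_2,Q_2)\,A_2\cdots A_{N-1}\,\cC(P_{N-1},u_N).
\end{equation}
Evaluating each factor at $K$ Chebyshev nodes, together with the matrices $\cC(P_k,Q_k)$, takes the stated number of queries. It yields the tensor-product polynomial interpolant of $\cC$ exactly.

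By Duhamel's formula, the $K$th derivative of a single-step superoperator with respect to $u/u_{\max}$ has norm at most $\omega^K$. The Hermite--Genocchi remainder formula then bounds its Chebyshev interpolation error by $2^{1-K}\omega^K/K!=\eta$. A product of $N$ such interpolants differs from $\cU(u)$ by at most $(1+\eta)^N-1$, and it fixes the identity. Applying the difference to $O-\frac12$ completes the proof. \qed

\end{document}
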